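# Stringy Corrections for Spinning Branes: BFSS and Maximal Super Yang–Mills at Finite Chemical Potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** The leading stringy correction to the planar BFSS free energy was recently derived from one-loop 11d supergravity, at zero chemical potential. We extend it to every spinning black D$p$-brane with $0\le p\le6$, with all angular momenta independent and at any distance from extremality. On these backgrounds, the eight-derivative Lagrangian is a single constant-coefficient differential operator acting on the $5/2$ power of the harmonic function. This gives the BFSS free energy as a function of its four $SO(9)$ chemical potentials, and the first planar correction to strongly coupled maximal super Yang–Mills thermodynamics in two, three and five dimensions. For $\mathcal N=4$ super Yang–Mills with three independent chemical potentials, the result is algebraic.

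## 1 Introduction

Black D$p$-branes describe maximal super Yang–Mills (SYM) theory in $p+1$ dimensions at strong coupling [1]. Lattice simulations exist for $p=0,1,2$ [2,3], but they run at finite coupling, where the $\alpha'^3$ correction to supergravity matters. This correction is hard to compute because the branes carry Ramond–Ramond flux.

Herderschee, Ivo, Lin and Wang [4] recently obtained it for $p=0$, the BFSS matrix model [5]. Building on Green, Gutperle and Vanhove [6], they wrote the tree-level type IIA action for the metric, dilaton and one-form as a finite supertrace, and evaluated it on the static D0-brane. They have since found the complete bosonic type II actions, with about $10^5$ terms each, and applied them to ABJM, $\mathcal N=2^*$ and BMN [7].

For $p=3$, the correction is known at zero charge [8] and for three equal R-charges [9]. An earlier estimate for spinning D3-branes [10] predates the five-form terms, which are needed [9]. Bobev and Gautason [11] computed genus-one corrections for D0-, D2- and D4-branes, including rotating D0-branes, but these are suppressed by $1/N^2$. To our knowledge, the planar correction has not been computed for BFSS at nonzero chemical potential, for $p=3$ with generic charges, or for $p=1,2,4$ even without rotation.

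We obtain all of these from one formula, Eq. (3.14). After T-duality, every spinning D$p$-brane lifts to a Myers–Perry black hole times flat directions. Its curvature is the Hessian of one function of the principal Killing–Yano tensor, and the supertrace of [4] becomes a Taylor expansion in that tensor.

Our physical inputs are the action of [4], T-duality and the dictionary of [1]. The rest of the derivation is analytic. It reproduces the results of [4], [8] and [9], as well as the corrected Schwarzschild free energy [12].

## 2 Toy model: the Gauss–Bonnet term on Kerr

The mechanism already appears in the integral of $R_{abcd}R^{abcd}$ over the Kerr exterior. With $y=a\cos\theta$, the volume element and the potential $\Phi=1+g_{tt}$ are

$$
U=r^2+y^2,\qquad \Phi=\frac{mr}{U}. \tag{2.1}
$$

The coordinates $r$ and $iy$ are the skew-eigenvalues of a two-form $h_{ab}$, the principal tensor. We may therefore view $\Phi$ as an invariant function on the Lie algebra $\mathfrak{so}(4,\mathbb C)$. We show in Section 3 that the Riemann tensor is half the Hessian of this function.

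On invariant functions, the flat Laplacian of the Lie algebra is $\Delta=U^{-1}(\partial_r^2-\partial_y^2)U$. Since $\Delta\Phi=0$, we have $R_{abcd}R^{abcd}=\frac14\Delta^2\Phi^2$. The factor $U^{-1}$ cancels against the volume element, so the derivatives pass through the angular integral:

$$
\int d^3x\,R_{abcd}R^{abcd}
=\frac{\pi m^2}{a}\int_{r_+}^\infty dr\,(\partial_r^2-\partial_a^2)^2\Big[r\arctan\frac ar\Big]
=\frac{16\pi m^2r_+(r_+^2-a^2)}{(r_+^2+a^2)^3}. \tag{2.2}
$$

Using $mr_+=r_+^2+a^2$, this equals $64\pi^2T$, as required by the Euler number $2$ of the black hole.

## 3 Full 11d calculation

Set $n=7-p$, $q=n+1$ and $D=n+3$. We consider the Ricci-flat background

$$
ds^2_{11}=ds^2_{\rm MP}+dz^2+ds^2_{T^p},\qquad K=\cosh\alpha\,\partial_z+\sinh\alpha\,\partial_t , \tag{3.1}
$$

where $K$ generates the M-theory circle. The first factor is the $D$-dimensional Myers–Perry metric, with mass parameter $m$ and rotation parameters $0<a_1<\dots<a_k$, where $k=\lfloor (q+1)/2\rfloor$. Equal or vanishing $a_i$ follow by continuity.

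We use the ellipsoidal angles $y_1,\dots,y_{\lfloor q/2\rfloor}$ of [13]. Their range is $0\le y_1\le a_1\le y_2\le\dots\le a_k$ for even $q$, and $a_1\le y_1\le a_2\le\dots\le a_k$ for odd $q$. Define

$$
U=r^q\prod_j\Big(1+\frac{y_j^2}{r^2}\Big),\qquad
\varpi_q(y)=\prod_{i<j}(y_j^2-y_i^2)\times\begin{cases}1,&q\text{ even},\\ \prod_jy_j,&q\text{ odd}.\end{cases} \tag{3.2}
$$

Here $\varpi_q$ is the Weyl denominator of $\mathfrak{so}(q)$. The volume integral of a function $f(r,y)$ is ${\rm Vol}(S^q)\int dr\,\langle Uf\rangle$, where $\langle\cdot\rangle$ is the normalized average over the $y_j$ with weight $\varpi_q$. With $\sigma=\sinh\alpha$,

$$
\Phi\equiv1+g_{tt}=\frac{mr}{U},\qquad H\equiv|K|^2=1+\sigma^2\Phi . \tag{3.3}
$$

Reduction along $K$ gives D0-branes smeared over $T^p$. The standard T-duality along the torus (see e.g. [14]) turns them into $N$ spinning D$p$-branes with harmonic function $H$. In terms of the horizon radius $r_+$ and $x_i=a_i^2/r_+^2$, their parameters are [10]

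$$
\begin{gathered}
m=r_+^n\prod_i(1+x_i),\qquad L^n=m\sinh\alpha\cosh\alpha=d_p\lambda\,\alpha'^{5-p},\\
T=\frac{1}{4\pi r_+\cosh\alpha}\Big(n-2\sum_i\frac{x_i}{1+x_i}\Big),\qquad
\Omega_i=\frac{a_i}{(r_+^2+a_i^2)\cosh\alpha}.
\end{gathered} \tag{3.4}
$$

Here $\lambda=g_{\rm YM}^2N$ and $d_p=2^{7-2p}\pi^{(9-3p)/2}\Gamma(n/2)$, as in [1]. The angular velocities $\Omega_i$ are the R-charge chemical potentials.

At first order, the shift of the free energy $G(T,\Omega_i,N)$ is the eight-derivative action evaluated on the uncorrected solution [8,15]. No field depends on the torus, and none of its circles shrinks. By T-duality, the tree-level actions in the two frames then agree up to local field redefinitions and total derivatives, which do not affect this shift. (T-duality of the eight-derivative actions was checked explicitly in [7].) We can thus work in the D0 frame, where the action of [4] gives

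$$
\delta G=-\frac{\zeta(3)\alpha'^3}{384}\,\mathcal V\int_{r_+}^\infty dr\,\langle U\mathcal L\rangle,\qquad
\mathcal L=|K|^{-3}\,{\rm Str}\big[(E-A^2)^3(E-9A^2)\big]. \tag{3.5}
$$

The prefactor $\mathcal V=V_p{\rm Vol}(S^q)/[(2\pi)^7g_s^2\alpha'^4]$, with $V_p$ the torus volume, is T-duality invariant. The other ingredients are

$$
\begin{gathered}
E=-\tfrac14R_{MNPQ}J^{MN}J^{PQ},\qquad A=\frac{\nabla_MK_N}{2|K|}J^{MN},\\
{\rm Str}={\rm tr}_{{\rm Sym}^2V}+{\rm tr}_{\Lambda^3V}-2\,{\rm tr}_{\Lambda^2V}+{\rm tr}_V-4\,{\rm tr}_{\mathbf 1}-\tfrac12{\rm tr}_{V\otimes\Sigma}+\tfrac32{\rm tr}_\Sigma ,
\end{gathered} \tag{3.6}
$$

where $J^{MN}$ are anti-Hermitian Lorentz generators, and $V$ and $\Sigma$ are the 11d vector and spinor. Boundary terms vanish, as shown in Appendix A.3. Since $\mathcal L$ is algebraic, we may evaluate it in a complex orthonormal frame. For two-forms we write $X\cdot Y=\frac12X_{ab}Y^{ab}$.

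**The supertrace.** On $SO(9)$, Str reduces to the character of $\mathbf{44}+\mathbf{84}-\mathbf{128}$. This is the difference of the two half-spin characters of $SO(16)$, with $SO(9)$ embedded through its spinor. For a two-form $X$ with skew-eigenvalues $\theta_1,\dots,\theta_4$, it follows that

$$
{\rm Str}\,e^{J\cdot X}=\prod_{\pm\pm\pm}2\sin\frac{\theta_1\pm\theta_2\pm\theta_3\pm\theta_4}{4}.
$$

An invariant polynomial of degree at most eight on $\mathfrak{so}(11)$ is fixed by its restriction to $\mathfrak{so}(9)$. Hence Str vanishes on fewer than eight generators, the order of eight generators is irrelevant, and

$$
\frac1{8!}{\rm Str}\,(J\cdot X)^8=\frac{P(X)}{256},\qquad P=(e_1^2-4e_2)^2-64e_4 . \tag{3.7}
$$

Here $e_j$ are the elementary symmetric polynomials in the squares of all the skew-eigenvalues.

**The curvature is a Hessian.** The Myers–Perry metric has a principal tensor $h$ obeying $\nabla_vh=v\wedge\xi$ for every vector $v$ [16]. We normalize it so that $\xi=i\partial_t$. Then $|\xi|^2=1-\Phi$, and the skew-eigenvalues of $h$ are $(r,iy_j)$. We view $\Phi$ as a locally defined invariant function on $\mathfrak{so}(D,\mathbb C)$ and write $\partial_{ab}=\partial/\partial h^{ab}$. We claim that

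$$
B_{ab}\equiv\nabla_a\xi_b=-\tfrac12\partial_{ab}\Phi,\qquad R_{abcd}=\tfrac12\partial_{ab}\partial_{cd}\Phi . \tag{3.8}
$$

This is a covariant form of the curvature components of [17]; see also [18].

To derive it, let $R(X)_{ab}=\frac12R_{abcd}X^{cd}$. The Ricci identity for $h$ and the Killing equation for $\xi$ give

$$
[R(X),h]=[B,X],\qquad \nabla_vB=-R(v\wedge\xi),\qquad \nabla_v|\xi|^2=2B\cdot(v\wedge\xi). \tag{3.9}
$$

At a generic point, let $\mathfrak t$ be the Cartan subalgebra containing $h$. The eigenvalues of $h$ are independent coordinates, so the projections of the forms $v\wedge\xi$ span $\mathfrak t$.

Pairing the first identity with $h$ gives $[B,h]=0$. Thus $B$ and $-\frac12\partial\Phi$ both lie in $\mathfrak t$. By the third identity they have the same product with every $v\wedge\xi$, so they are equal.

Next consider the symmetric operator $Z=R-\frac12\partial^2\Phi$. Differentiating $[\partial\Phi,h]=0$ with respect to $h$ and using the first identity gives $[Z(X),h]=0$. The image of $Z$ therefore lies in $\mathfrak t$, and by symmetry $Z$ vanishes on $\mathfrak t^\perp$. The second identity gives $Z(v\wedge\xi)=0$. Together these imply $Z=0$, which proves (3.8).

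**Higher derivatives of $\Phi$ drop out.** Let $\mathcal D=J\cdot\partial$. In every representation appearing in (3.6),

$$
\mathcal D^j\Phi=0\qquad\text{for }j\ge3. \tag{3.10}
$$

To see this, note that by (3.8) the tensor $\partial^2\Phi$ is traceless and obeys the first Bianchi identity. By covariance and analyticity, this holds on an open subset of the Lie algebra. The same is then true of any two index pairs of $\partial^j\Phi$, which therefore lies in the irreducible $O(D)$ representation with two rows of length $j$.

That representation is spanned by the tensors $(u\wedge v)^{\otimes j}$, with $u$ and $v$ null and orthogonal. Each generator $J\cdot(u\wedge v)$ is conjugate to the highest-root generator, which raises the sum $w_1+w_2$ of the first two weight components by two. All weights in (3.6) have $|w_1+w_2|\le2$, so the cube of this generator vanishes. This proves (3.10).

**The Lagrangian.** Since $\nabla K=-i\sigma B$, Eqs. (3.8) and (3.10) combine into a terminating Taylor series in a formal parameter $\tau$,

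$$
e^{i\tau\mathcal D/\sigma}H=|K|^2+2\tau|K|A+\tau^2E . \tag{3.11}
$$

This imaginary shift of $h$ by the spin is reminiscent of the Newman–Janis shift [19]. For commuting $A$ and $E$, the binomial expansion gives

$$
\big(|K|^2+2\tau|K|A+\tau^2E\big)^{5/2}\Big|_{\tau^8}=-\frac{5}{128}|K|^{-3}(E-A^2)^3(E-9A^2).
$$

This is the polynomial in (3.5). Inside Str the eight generators commute, so the left side equals $\sigma^{-8}\mathcal D^8H^{5/2}/8!$. Using (3.7), we find

$$
\mathcal L=-\frac{1}{10\,\sigma^8}\,P(\partial)\,H^{5/2}. \tag{3.12}
$$

**The angular integrals.** Harish-Chandra's theorem [20] states that an invariant operator $P(\partial)$ acts on invariant functions as $\varpi^{-1}P(\partial_{\mathfrak t})\varpi$. Here $\partial_{\mathfrak t}$ differentiates the skew-eigenvalues and $\varpi$ is the Weyl denominator. For $\mathfrak{so}(D)$ at $(r,iy_j)$, $\varpi$ is proportional to $U\varpi_q(y)$, which is exactly the volume element.

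The $y$-derivatives can now be traded for $a$-derivatives. For any symmetric function $W$ of the $y_j^2$, and any polynomial $Q$ in the $e_j$,

$$
\big\langle\varpi_q^{-1}Q(\partial_y)\varpi_qW\big\rangle=\varpi_{q+1}(a)^{-1}\,Q(\partial_a)\big[\varpi_{q+1}(a)\langle W\rangle\big]. \tag{3.13}
$$

By linearity and polynomial approximation, it suffices to check this for $\varpi_qW=\det[f_j(y_i)]$, with $f_j$ of parity $(-1)^q$. For even $q$, the integral over the $y_i$ is $\det[F_j(a_i)]$, with $F_j$ the odd primitive of $f_j$. For odd $q$, it is $\det[1,F_j(a_i)]$, with any primitives. Taking $W=1$ shows that the normalization is proportional to $\varpi_{q+1}(a)$. The operator $Q$ acts on these determinants by taking even derivatives of the columns. Such derivatives commute with taking these primitives and kill the constant column, which proves (3.13).

We arrive at our main result,

$$
\boxed{\;\delta G=\frac{\zeta(3)\,\alpha'^3\,\mathcal V}{3840\,\sinh^8\!\alpha}\int_{r_+}^\infty\frac{dr}{\varpi_{q+1}(a)}\,P(i\partial_r,\partial_{a_1},\dots,\partial_{a_k})\Big[\varpi_{q+1}(a)\,\big\langle UH^{5/2}\big\rangle\Big]\;} \tag{3.14}
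$$

where the derivatives are taken at fixed $m$ and $\alpha$. It holds for $0\le p\le6$, any boost and any rotation parameters.

The gauge theories with $p\le4$ arise in the decoupling limit $\alpha\to\infty$, where $H\to\sigma^2\Phi$ and $\cosh\alpha\to(L^n/m)^{1/2}$. Including the supergravity term [10],

$$
\begin{gathered}
G=\mathcal V\Big[-\frac{n-2}{2}\,m+\frac{\zeta(3)\alpha'^3}{3840}\frac{m^4}{L^{3n/2}}\,\mathcal C\Big],\\
\mathcal C=\int_{r_+}^\infty\frac{dr}{\varpi_{q+1}}P(i\partial_r,\partial_a)\big[\varpi_{q+1}\mathcal A\big],\qquad \mathcal A=r^{5/2}\langle U^{-3/2}\rangle .
\end{gathered} \tag{3.15}
$$

Because $U$ factorizes, $\mathcal A$ is a determinant of elementary integrals. Below we write $\rho_i=\sqrt{r^2+a_i^2}$.

## 4 Leading stringy correction to BFSS at finite chemical potential

For $p=0$, we measure energies in units of $\lambda^{1/3}$ and absorb $\alpha'$ into $r$. Then $L^7=240\pi^5$, and

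$$
\frac{G}{N^2}=\frac{1}{6720\,\pi^7}\Big[-\frac52\,m+\frac{\zeta(3)\,m^4\,\mathcal C}{3840\,(240\pi^5)^{3/2}}\Big]. \tag{4.1}
$$

The average in $\mathcal A$ is

$$
\langle U^{-3/2}\rangle=\frac{105}{\varpi_9(a)}\det\Big[\int_0^{a_i}(r^2+y^2)^{j-3/2}dy\Big]_{j=0,\dots,3}.
$$

Column operations reduce the four integrals to $a/(r^2\rho)$, ${\rm arcsinh}(a/r)$, $a\rho/2$ and $a\rho^3/4$. Hence

$$
\mathcal A=\frac{105\sqrt r}{8\,\rho_1\rho_2\rho_3\rho_4}\sum_{i=1}^4\frac{\rho_i\,{\rm arcsinh}(a_i/r)}{a_i\prod_{j\ne i}(a_i^2-a_j^2)} . \tag{4.2}
$$

With (3.4) and (3.15), this gives the correction for all four chemical potentials as one radial integral of an elementary function.

At $a_i=0$, the radial integrand is $S_0\,r^{-35/2}$. Appendix A.1 gives $-S_0/10=-1633622445/512$, which is exactly the supertrace found in [4] by decomposing representations. We thus recover their term $-12.375\,T^{23/5}$ in the energy.

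Expanding one order further in $\omega^2=\sum_i\Omega_i^2/(2\pi T)^2$, we find

$$
\frac{G}{N^2}\approx-4.115\,T^{14/5}\Big[1-0.835\,T^{9/5}+\frac{49}{10}\,\omega^2\big(1-0.761\,T^{9/5}\big)+O(\omega^4)\Big]. \tag{4.3}
$$

The exact coefficients are in Table 1. The new term predicts the fluctuation of any $SO(9)$ Cartan charge $\mathcal J$ in the ordinary thermal state,

$$
\langle\mathcal J^2\rangle_T\approx1.02\,N^2\,T^{9/5}\big(1-0.761\,T^{9/5}+\dots\big). \tag{4.4}
$$

For a single chemical potential of any size, with $x=a^2/r_+^2$, the derivatives are carried out in Appendix A.2:

$$
\begin{gathered}
\mathcal C=\frac{14}{19}\,r_+^{-33/2}\int_0^1du\,\big(u^6-u^{31/2}\big)\sum_{j=0}^4\frac{c_j}{(1+xu^2)^{j+3/2}},\\
(c_0,\dots,c_4)=675\Big(\frac{334539}{256},\ \frac{74447}{8},\ \frac{31985}{2},\ 14280,\ 6384\Big).
\end{gathered} \tag{4.5}
$$

All $c_j$ are positive, so the correction raises the free energy at every value of the spin.

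## 5 Leading stringy correction to super Yang–Mills free energies

For $p\le4$, the expansion parameter is

$$
\epsilon=\Big[\frac{(4\pi T/n)^{3-p}}{d_p\lambda}\Big]^{3/(5-p)}. \tag{5.1}
$$

Let $G_0(T)$ be the supergravity free energy without rotation. Then (3.15) gives

$$
G=G_0(T)\Big[1+f_p\,\zeta(3)\epsilon+\frac{n^2\omega^2}{2(n-2)}\big(1+\chi_p\,\zeta(3)\epsilon\big)+O(\omega^4)\Big]. \tag{5.2}
$$

| $p$ | $f_p$ | $\chi_p$ |
|---|---|---|
| 0 | $-36302721/180224$ | $-611728017/3334144$ |
| 1 | $-31857/512$ | $-1982139/34816$ |
| 2 | $-185855/16384$ | $-14710093/1777664$ |
| 3 | $15/8$ | $15/4$ |
| 4 | $368283/114688$ | $180171/57344$ |

*Table 1: Corrections to the free energy and the R-charge susceptibility, derived in Appendix A.1. The entries $f_0$ and $f_3$ were known [4,8].*

For $p=3$ we have $\epsilon=(2\lambda)^{-3/2}$, and $f_3=15/8$ is the result of Gubser, Klebanov and Tseytlin [8]. They used the Weyl tensor of the ${\rm AdS}_5$ black brane, so the agreement is an independent test of the flux terms in (3.5).

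For the two higher-dimensional theories simulated in [3], with $t=T/\lambda^{1/(3-p)}$ and $\Omega_i=0$, we predict

$$
\frac{G}{G_0}\approx1-0.762\,t^{3/2}\quad(p=1),\qquad \frac{G}{G_0}\approx1-0.579\,t\quad(p=2). \tag{5.3}
$$

For $p=3$, the radial integral can be done for all three chemical potentials (Appendix B). Setting $L=1$ and evaluating the $\rho_i$ at $r_+$, so that $m=\rho_1^2\rho_2^2\rho_3^2/r_+^2$, we obtain

$$
\begin{gathered}
G=-\frac{N^2V_3}{8\pi^2}\,m\Big[1+\frac{15}{8}\zeta(3)(2\lambda)^{-3/2}m^3\,\Psi\Big],\\
\Psi=\frac{5s_6+2s_3/(\rho_1\rho_2\rho_3)}{20\,\rho_1\rho_2\rho_3\prod_{i<j}(\rho_i+\rho_j)} .
\end{gathered} \tag{5.4}
$$

Here $s_j$ is the sum of all monomials of degree $j$ in $1/\rho_1,1/\rho_2,1/\rho_3$. Since $\Psi>0$, the correction increases the pressure for all charges.

For equal charges, $\Psi=\rho^{-12}$. In this case Paulos [9] evaluated the type IIB invariant, including its five-form terms, and found $180\,m^4/\rho^{16}$. Multiplying by its coefficient $\zeta(3)\alpha'^3/8$ and integrating with the measure $\rho^3d\rho$ reproduces (5.4) at every value of the common charge.

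## 6 Discussion

We have extended the BFSS coefficient of [4] to the $\alpha'^3$ free energy of all spinning black D$p$-branes with $p\le6$. At real chemical potential, the flat directions of the gauge theory make these phases at best metastable, and our results refer to the black brane saddle. Imaginary chemical potentials, which are twisted boundary conditions on the thermal circle, follow by analytic continuation in the $a_i$.

The static BFSS coefficient differs from lattice fits by about 20% [2,4]. We confirm the evaluation of that coefficient, but we have not computed the $\alpha'^5$ term, which may be needed to settle the comparison. Equations (4.4) and (5.3) provide further parameter-free tests at order $\alpha'^3$, and neither requires simulating at nonzero chemical potential.

## A Evaluation of the free energy

### A.1 Expansion at small rotation

Consider $W=r^{-\nu}\prod_j(1+y_j^2/r^2)^{-b}$ with $\nu=bn-1$, which equals $U\Phi^{b+1}$ at $m=1$. The decoupling limit has $b=3/2$.

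Let $s_\mu$ be the Schur polynomials in the squared variables [21]. Separating the radial derivative in (3.7) gives $P=\sum_{j=0}^4(-\partial_r^2)^{4-j}P_j(\partial_y)$, where

$$
\begin{gathered}
P_0=1,\qquad P_1=-4s_1,\qquad P_2=6s_2-2s_{11},\qquad P_3=-4s_3+8s_{21}-52s_{111},\\
P_4=s_4-5s_{31}+10s_{22}+3s_{211}-55s_{1111}.
\end{gathered} \tag{A.1}
$$

Up to a sign independent of $\mu$, we have $\varpi_qs_\mu=\det[y_i^{2\mu_j+q-2j}]$. It follows that $\varpi_q^{-1}s_\mu(\partial_y)\varpi_qs_{\mu'}$ at $y=0$ equals $\delta_{\mu\mu'}\prod_j(2\mu_j+q-2j)!/(q-2j)!$.

The Cauchy identity and the hook-content formula [21] give the expansion of $W$ in the $s_\mu$. Combining the two results,

$$
\begin{gathered}
\varpi_q^{-1}s_\mu(\partial_y)\varpi_qW\big|_{y=0}=(-1)^{|\mu|}r^{-\nu-2|\mu|}M[s_\mu],\\
M[s_\mu]=\prod_{(i,j)\in\mu}\frac{(b+j-i)(q+2j-2i)(q+2j-2i-1)}{{\rm hook}(i,j)} .
\end{gathered} \tag{A.2}
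$$

We extend $M$ linearly. One more insertion of $s_1(\partial_y)$ extracts the term quadratic in $y$, so

$$
\begin{gathered}
\varpi_q^{-1}P\,\varpi_qW=r^{-\nu-8}\Big[S_0-\frac{S_1}{q(q-1)}\frac{\sum_jy_j^2}{r^2}+\dots\Big],\\
S_l=\sum_{j=0}^4(\nu+2l+2j)_{8-2j}\,M[s_1^lP_j].
\end{gathered} \tag{A.3}
$$

Here $(\cdot)_j$ is the rising factorial, and multiplication by $s_1$ adds one box in all possible ways. The values for $b=3/2$ are in Table 2.

| $n$ | $l$ | $M[s_1^lP_j]$ for $j=0,\dots,4$ | $S_l$ |
|---|---|---|---|
| 7 | 0 | 1, −336, 55440, −4999680, 235267200 | 8168112225/256 |
| 7 | 1 | 84, −40320, 9112320, −1101219840, 66646540800 | 436836460725/64 |
| 6 | 0 | 1, −252, 33390, −2591820, 106241625 | 7167825 |
| 6 | 1 | 63, −23940, 4517730, −482346900, 25987325175 | 1270358775 |
| 5 | 0 | 1, −180, 18630, −1219860, 43077825 | 225813825/256 |
| 5 | 1 | 45, −13140, 2034990, −189170100, 9001961325 | 33542671725/256 |
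| 4 | 0 | 1, −120, 9360, −504000, 15120000 | −86400 |
| 4 | 1 | 30, −6480, 806400, −64108800, 2667168000 | −6048000 |
| 3 | 0 | 1, −72, 4032, −172800, 4320000 | −16572735/256 |
| 3 | 1 | 18, −2736, 266400, −17712000, 635040000 | −501744375/128 |

*Table 2: The finite sums in (A.3).*

Using $\langle\sum y_j^2\rangle=\frac{q-1}{q+1}\sum a_i^2$ and integrating over $r$, we find

$$
\mathcal C=r_+^{-\nu-7}\Big(C_0-C_1\sum_ix_i+\dots\Big),\qquad C_0=\frac{S_0}{\nu+7},\qquad C_1=\frac{S_1}{q(q+1)(\nu+9)} . \tag{A.4}
$$

At fixed $T$, let $r_0$ be the static horizon radius. To first order in $\bar x=\sum_ix_i$, Eq. (3.4) gives

$$
\bar x=\frac{n^2\omega^2}{4},\qquad \frac{r_+}{r_0}=1-\frac{(n-4)\bar x}{n(n-2)},\qquad \frac{m}{r_0^n}=1+\frac{2\bar x}{n-2}.
$$

We also have $\epsilon=\alpha'^3L^{-3n/2}r_0^{3n/2-6}$. Substituting into (3.15) gives (5.2), with

$$
f_p=-\frac{C_0}{1920(n-2)},\qquad \chi_p=\frac1{3840}\Big[C_1-\frac{3n^2+16n-48}{2n(n-2)}\,C_0\Big]. \tag{A.5}
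$$

The neutral limit provides another check. By (3.10), $P(\partial)\Phi^j=0$ for $j\le3$, so (3.12) tends to $P(\partial)\Phi^4/256$ as $\sigma\to0$. With $b=3$, Eq. (A.3) gives $S_0/6144=9$ for $D=4$ and $1088640$ for $D=10$. These equal the coefficients $a_D$ of the Schwarzschild $R^4$ invariant in [12], whose prefactor is $\zeta(3)\alpha'^3/16$.

### A.2 One chemical potential in BFSS

For $n=7$ with one spin, three angles $y'$ are set to zero after differentiation. The fourth is $y=au$, with measure $7u^6du$ on $[0,1]$. Dropping the $\mathfrak{so}(6)$ Weyl denominator of the $y'$, the function on which $P$ acts is

$$
(r^2+y^2)^{-3/2}\,r^{-13/2}\,y^6\prod\Big(1+\frac{y'^2}{r^2}\Big)^{-3/2}\Big(1-\frac{y'^2}{y^2}\Big). \tag{A.6}
$$

Put $r+iy=2\delta$ and $r-iy=2\eta$. Then $P$ is even in $\partial_\delta$, and its highest term is

$$
\partial_\delta^4\big(\partial_\eta^4+2e_1'\partial_\eta^2+e_1'^2-4e_2'\big), \tag{A.7}
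$$

where the primed operators act on $y'$.

The ratio $r^8\Phi^{-5/2}P(\partial)\Phi^{5/2}$ is rational in $y^2/r^2$ and regular at $y=0$. Its only pole is at $r^2+y^2=0$, and by (A.7) this pole has order at most four. As $y\to\infty$, Eq. (A.6) reduces to the static problem with $n=5$. The ratio is therefore a polynomial $\sum_{j=0}^4c_jw^j$ in $w=r^2/(r^2+y^2)$. By (A.3),

$$
c_0=S_0\big|_{n=5},\qquad \sum_jc_j=S_0\big|_{n=7},\qquad \sum_j\big(j+\tfrac32\big)c_j=\frac{S_1|_{n=7}}{56}. \tag{A.8}
$$

The pole fixes the last two coefficients. Near $\delta=0$, Eq. (A.6) is proportional to

$$
\delta^{-3/2}\eta^{-2}\Big[1-\frac\delta\eta\Big(\frac{25}{2}+10\Lambda\Big)+\dots\Big]\prod\Big(1+\frac{y'^2}{\eta^2}\Big)^{-1/2},
$$

where $\Lambda$ counts the degree in $y'^2$. For $b=1/2$ and $q=6$, Eq. (A.2) gives $M[e_1]=15$ and $M[e_1^2-4e_2]=765$. At $\eta=1$, the bracket in (A.7) then gives $285$ on the first term and $-18225/2$ on the second. Matching the poles,

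$$
c_4=256\,(\tfrac32)_4\cdot285,\qquad c_3=64\Big[\tfrac{25}{2}(\tfrac32)_4\cdot285-(\tfrac12)_4\cdot\tfrac{18225}{2}\Big]. \tag{A.9}
$$

Equations (A.8) and (A.9) give the coefficients in (4.5). The integral there follows by setting $r=r_+/v$ and integrating over $v$ at fixed $uv$.

### A.3 Boundary terms and the decoupling limit

At finite $\alpha$, the background is asymptotically flat, with $E=O(r^{-n-2})$ and $A=O(r^{-n-1})$. Thus $\mathcal L=O(r^{-4n-8})$, and the associated surface terms vanish as $r^{-3n-6}$.

Each term of $\mathcal L$ is bounded by a constant times $\sigma^{2j-8}H^{5/2-j}\Phi^jr^{-8}$, with $4\le j\le8$. Since $H\ge\sigma^2\Phi$, the quantity $\sigma^3|\mathcal L|$ is bounded uniformly in $\sigma$ by a multiple of $\Phi^{5/2}r^{-8}$, which is integrable. The decoupling limit can therefore be taken inside the integral.

For $p<3$, the decoupled geometry reaches string-scale curvature at large $r$. The part of the integral from that region has relative size $\epsilon^{(n+4)/(n-4)}$, which is the order $T^{33/5}$ noted in [4] for $p=0$.

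## B The radial integral for $\mathcal N=4$ SYM

Write $|f,g|=\det[1,f(\rho_i),g(\rho_i)]$. For $n=4$, the determinant below (3.13) gives

$$
\mathcal A=\frac{8r\,|\rho,\rho^{-1}|}{|\rho^2,\rho^4|}=\frac{8\,\partial_r(F_{12}+F_{23}+F_{31})}{\varpi_6(a)},\qquad F_{ij}=(\rho_i^2-\rho_j^2)\log(\rho_i+\rho_j). \tag{B.1}
$$

It suffices to compute $PF_{12}$. Set $a_1=u+v$, $a_2=u-v$, $\Delta_u=\partial_r^2+\partial_u^2$ and $\Delta_v=\partial_r^2+\partial_v^2$. On functions independent of $a_3$, we have $P=\Delta_u^2\Delta_v^2$. With $Y=\rho_1/\rho_2$, direct differentiation gives

$$
\Delta_uF_{12}=\Big(2-\frac vu\Big)Y-\Big(2+\frac vu\Big)Y^{-1}+\frac{2v}{u}. \tag{B.2}
$$

In terms of $z=v+ir$, we have $\Delta_v=4\partial_z\partial_{\bar z}$, and $Y$ is the squared modulus of the holomorphic function $\sqrt{(z+u)/(z-u)}$. Hence

$$
\Delta_v^2\Big[\Big(2-\frac vu\Big)Y\Big]=\frac{48u^2(2v^2+2r^2+uv)\,Y}{(\rho_1\rho_2)^4}.
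$$

Subtracting the same expression with $v\to-v$,

$$
\Delta_v^2\Delta_uF_{12}=\frac{96\,u^3v\,(u^2+5v^2+5r^2)}{(\rho_1\rho_2)^5}. \tag{B.3}
$$

One more application of $\Delta_u$ gives

$$
PF_{12}=\frac{45\,(\rho_1^4-\rho_2^4)(5\rho_1^4-2\rho_1^2\rho_2^2+5\rho_2^4)}{(\rho_1\rho_2)^7}. \tag{B.4}
$$

This vanishes at infinity, so only the horizon contributes to the radial integral:

$$
\mathcal C=-360\,\frac{5\,|\rho,\rho^{-7}|-2\,|\rho^{-1},\rho^{-5}|}{|\rho^2,\rho^4|}\bigg|_{r=r_+}=-7200\,\Psi . \tag{B.5}
$$

The last step divides each determinant by $|\rho,\rho^2|$. Substituting into (3.15), with $\mathcal V=N^2V_3/(8\pi^2L^8)$, gives (5.4). Its expansion $\Psi=r_+^{-12}(1-2\sum_ix_i+\dots)$ agrees with the values $C_0=-7200$ and $C_1=-14400$ obtained independently from Table 2.
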